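\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\newcommand{\lfp}{\mathbf{lfp}}
\newcommand{\gfp}{\mathbf{gfp}}
\newcommand{\fp}{\mathbf{fp}}
\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\posLFP}{\mathrm{posLFP}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fR}{\mathfrak R}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathbb B}
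\newcommand{\N}{\mathbb N}
\newcommand{\Sinf}{\mathbb S^\infty}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{The Alternation Hierarchy of Fixed-Point Logic\\ on Finite Structures and in Semiring Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semiring provenance evaluates a logical statement in a commutative semiring, so that the result records how the atomic facts contribute to its truth. Dannert, Gr\"adel, Naaf and Tannen have defined such a semantics for the full fixed-point logic LFP, with arbitrary alternation between least and greatest fixed points. In Boolean semantics this alternation is dispensable on finite structures: by Immerman's theorem, least fixed points suffice.

We determine the semirings for which this remains true. For every fully continuous semiring, with greatest element $\top$, one of two things happens on finite model-defining interpretations. If $a\cdot\top=\top$ for all $a\neq0$, then every formula is equivalent to one that uses only least fixed points and the constant $\top$. Otherwise the alternation hierarchy is \emph{strict at every level}, although arities and numbers of variables are unrestricted. In particular it is strict in every absorptive, fully continuous semiring except the Boolean one. In these semirings a built-in linear order makes it collapse again.

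The lower bound rests on a theorem in classical finite model theory. We prove that, on finite structures, the alternation hierarchy is strict both for \emph{negation-free} and for \emph{existential} LFP. Thus Immerman's theorem needs negated atoms as well as universal quantifiers. The separating queries are nonemptiness problems of parity tree automata and are closed under homomorphisms. The proof is a diagonalisation that takes place inside a single finite parity game.
\end{abstract}

\section{Introduction}

Semiring provenance replaces the truth value of a statement by an element of a commutative semiring \cite{GKT07,GT17}. Atomic facts carry annotations, which are added for alternatives and multiplied for joint requirements. Depending on the semiring, the result is a cost, a confidence score, or a polynomial that lists the combinations of facts on which the statement rests. Dannert, Gr\"adel, Naaf and Tannen \cite{DGNT} extended this approach from Datalog and first-order logic to the fixed-point logic $\LFP$. Their semantics covers formulae in which least and greatest fixed points depend on each other in an arbitrary way. The present paper asks whether such formulae are needed.

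\head{Alternation in Boolean semantics.}
Two classical results point in opposite directions. In the modal $\mu$-calculus, every further alternation between least and greatest fixed points adds expressive power, even on finite transition systems \cite{Bra98,Len96,Arn99}. For $\LFP$ on finite structures, Immerman \cite{Imm86} proved that the whole hierarchy collapses to the fragment $\posLFP$, which has only least fixed points. The difference is that $\LFP$ may use relations of larger arity. With these it can compare the stages of an induction and detect that the induction has ended \cite{Mos74}.

It is pointed out in \cite{DGNT} that such a translation need not preserve provenance, because formulae with the same Boolean meaning can have different values. This leaves open whether some other translation does. There is reason to hope for one: in absorptive semirings, greatest solutions of polynomial systems have a closed form in terms of the infinitary power $a^\infty$ \cite{Naa21}. A value-preserving translation would reduce the provenance analysis of all of $\LFP$ to a fixed low level of the hierarchy.

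\head{A dichotomy for semirings.}
We answer the question for all \emph{fully continuous} semirings, the class for which the theory of \cite{DGNT} is developed. Call such a semiring \emph{saturating} if $a\cdot\top=\top$ for all $a\ne0$, where $\top$ is its greatest element. The Boolean semiring and the counting semiring $\N^\infty$ are saturating. Our main result (Theorem~\ref{thm:dichotomy}) says that Immerman's theorem extends to the saturating semirings, with $\top$ as an additional constant, and that \emph{in every other fully continuous semiring the alternation hierarchy is strict at every level.}

The second case contains the tropical, Viterbi and {\L}ukasiewicz semirings, formal power series, and the semirings $\Sinf[X]$ of generalized absorptive polynomials. In fact it contains every absorptive, fully continuous semiring with more than two elements. So the generality of the semantics in \cite{DGNT} cannot be avoided. The theorem concerns unordered universes, and it has to: with an untracked linear order, the hierarchy collapses in all absorptive, fully continuous semirings (Theorem~\ref{thm:order}).

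\head{Two classical fragments.}
Behind the dichotomy is a statement that does not mention semirings (Theorem~\ref{thm:hierarchy}). On finite structures, the alternation hierarchy is strict for $\LFP$ without negated input atoms, and it is strict for $\LFP$ without universal quantifiers. The same formulae separate the levels in both cases. They use neither negation nor universal quantification, so the hierarchy is also strict for Datalog extended by nested greatest fixed points. Dawar and Kreutzer \cite{DK08} found a homomorphism-closed $\LFP$-query that is not definable in Datalog on finite structures. The lowest case of our theorem gives another such query, and the other cases give an infinite hierarchy above it.

\head{Game-theoretic analysis.}
The usual tools do not apply here. The separating formulae can be written with three variables, so pebble games alone cannot distinguish them from their competitors. The diagonal arguments known for the $\mu$-calculus construct infinite objects and return to finite ones by the finite model property, which $\LFP$ lacks.

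In Sect.~\ref{sec:games} we let a candidate formula play against itself in a finite parity game. Whenever the formula explores a new transition, that transition receives a priority of the opposite parity to what the formula has done in the meantime. One of the two players wins this game. From a positional winning strategy of either player we obtain a finite structure on which the candidate gives the wrong answer.

\section{Preliminaries: Semirings and Fixed-Point Logic}\label{sec:prelim}

We follow \cite{DGNT}. Semirings are commutative, satisfy $0\neq1$, and are naturally ordered: the relation $a\le b$, meaning $a+c=b$ for some $c$, is a partial order. Both operations are monotone for this order.

\begin{definition}
A semiring $K$ is \emph{fully continuous} if every chain in $K$ has a supremum and an infimum, and $+$ and $\cdot$ preserve suprema and infima of non-empty chains in each argument. It is \emph{absorptive} if $1+a=1$ for all $a$.
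\end{definition}

A fully continuous semiring has the least element $0$ and a greatest element $\top$, and $\top+\top=\top\cdot\top=\top$. It is absorptive exactly if $\top=1$. In that case multiplication is decreasing, and $a\mapsto a^\infty:=\inf_n a^n$ is a semiring homomorphism with $(a^\infty)^\infty=a^\infty$ \cite{DGNT,Naa21}. The following semirings are fully continuous, where $X$ is a finite non-empty set of indeterminates.
\begin{itemize}
\item Absorptive: the Boolean semiring $\B$, the tropical semiring $([0,\infty],\min,+,\infty,0)$, the Viterbi and {\L}ukasiewicz semirings, finite distributive lattices, and $\Sinf[X]$.
\item Not absorptive: $\N^\infty=\N\cup\{\infty\}$, the power series $\N^\infty\llbracket X\rrbracket$, and the Why-semiring $\mathbb W[X]$.
\end{itemize}
A monotone map $F\colon K^m\to K^m$ has a least and a greatest fixed point, reached by transfinite iteration from $0$ and from $\top$, respectively. If $F(y)\le y$ then $\lfp(F)\le y$, and if $y\le F(y)$ then $y\le\gfp(F)$. We also use Beki\'c's principle, by which a simultaneous least (greatest) fixed point can be computed as a nesting of least (greatest) fixed points of the components; see \cite{AN01}.

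\head{Provenance semantics.}
Vocabularies are finite and relational, and universes are finite and non-empty. Formulae are in negation normal form. They are built from literals $R\tup x$, $\neg R\tup x$, $x=y$, $x\neq y$ over the vocabulary, and from unnegated atoms of fixed-point variables, by $\lor$, $\land$, $\exists$, $\forall$ and the operators $[\lfp\,R\tup x.\,\eta](\tup y)$ and $[\gfp\,R\tup x.\,\eta](\tup y)$. Fixed-point variables may have any arity, including $0$, and each is bound only once. Free first-order variables of $\eta$ other than $\tup x$ are called \emph{parameters}.

A \emph{$K$-interpretation} $\pi$ on a universe $A$ assigns an element of $K$ to every instantiated literal; equalities and inequalities receive $1$ or $0$ according to their truth. It is \emph{model-defining} if exactly one of $\pi(R\tup a)$ and $\pi(\neg R\tup a)$ is $0$ for every atom $R\tup a$. The literals with non-zero value then describe a structure $\fA_\pi$. The value $\pi\ext{\varphi(\tup a)}$ is computed with sums for $\lor$ and $\exists$ and with products for $\land$ and $\forall$. A fixed-point formula with an $r$-ary variable $R$ is evaluated by the least or greatest fixed point of the monotone operator
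\[
g\ \longmapsto\ \big(\tup a\mapsto\pi[R\mapsto g]\ext{\eta(\tup a)}\big)
\qquad\text{on functions } g\colon A^r\to K.
\]
Thus $[\gfp\,Z.\,Z]$ has the value $\top$, and we write $\top$ for this formula as well.

\begin{definition}
Formulae $\varphi(\tup x)$ and $\psi(\tup x)$ are \emph{$K$-equivalent} if $\pi\ext{\varphi(\tup a)}=\pi\ext{\psi(\tup a)}$ for all model-defining $K$-interpretations $\pi$ on finite universes and all tuples $\tup a$.
\end{definition}

For $K=\B$ this is ordinary equivalence on finite structures. \emph{Immerman's theorem} states that every $\LFP$-formula is $\B$-equivalent to a formula of $\posLFP$, that is, to one without $\gfp$ \cite{Imm86,G+07}. Note that $\posLFP$ admits negated input atoms.

\head{Model-checking games.}
The positions of the game for $\varphi$ on $A$ are the instances $\theta(\tup a)$ of occurrences of subformulae. Verifier chooses at $\lor$ and $\exists$, and Falsifier at $\land$ and $\forall$. From a fixed-point formula binding $R$, and from an atom of $R$, the play moves to the corresponding instance of the body. In the second case we say that $R$ is \emph{regenerated}. On a structure, Verifier wins a finite play if it ends in a true literal. She wins an infinite play if the outermost variable that is regenerated infinitely often is bound by $\gfp$. She has a winning strategy exactly if the formula is true \cite{G+07}.

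In a \emph{parity game}, Verifier wins an infinite play if the least priority seen infinitely often is even. We say that even numbers \emph{favour} Verifier and odd numbers favour Falsifier. From each position of a parity game, one player has a positional winning strategy \cite{EJ91}.

\section{Alternation in Fixed-Point Logic}\label{sec:alternation}

\begin{definition}
A fixed-point variable $R'$ \emph{depends on} $R$ if $R$ occurs free in the subformula that binds $R'$. Let $D\subseteq\N$ be a finite interval. A formula has \emph{index} $D$ if its fixed-point variables can be given priorities $\Omega(R)\in D$, even for $\gfp$ and odd for $\lfp$, such that $\Omega(R)\le\Omega(R')$ whenever $R'$ depends on $R$. We write $\Sigma_d$ and $\Pi_d$ for the formulae of index $\{1,\dots,d\}$ and $\{0,\dots,d-1\}$, and call these two indices \emph{opposite}.
\end{definition}

We have $\Sigma_1=\posLFP$ and $\Sigma_d\cup\Pi_d\subseteq\Sigma_{d+1}\cap\Pi_{d+1}$. The classes put no bound on arities, variables, parameters or nesting depth. The model-checking game of a formula of index $D$ is a parity game: give the atoms of $R$ the priority $\Omega(R)$ and all other positions the priority $\max D$.

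\begin{definition}
For $D=\{\iota,\dots,\kappa\}$, take a unary relation $G$ and ternary relations $T_p$ for $p\in D$. Let $\fp_p$ be $\gfp$ for even $p$ and $\lfp$ for odd $p$, and put
\[
\win_D(x):=\Big[\fp_\iota X_\iota x.\ \cdots\ \big[\fp_\kappa X_\kappa x.\ Gx\lor\bigvee_{p\in D}\exists y\exists z\,(T_pxyz\land X_py\land X_pz)\big](x)\cdots\Big](x).
\]
\end{definition}

This formula has index $D$ and describes the following game. At an element $x$, Verifier wins at once if $Gx$ holds. Otherwise she chooses a transition $T_pxyz$, and loses if there is none. Then the priority $p$ is emitted and Falsifier continues at $y$ or at $z$. In other words, $\win_D(x)$ says that a parity tree automaton accepts some tree from the state $x$. Winning strategies can be copied along homomorphisms, so homomorphisms preserve $\win_D$.

Call a formula \emph{negation-free} if it contains no literal $\neg R\tup x$; inequalities are allowed. Call it \emph{existential} if it contains no universal quantifier. The formula $\win_D$ has both properties.

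\begin{theorem}[Hierarchy Theorem]\label{thm:hierarchy}
Let $D$ and $D'$ be opposite indices. No negation-free formula of index $D'$, and no existential formula of index $D'$, is equivalent to $\win_D$ on all finite structures.
\end{theorem}

The proof is given in Sect.~\ref{sec:games}. By Immerman's theorem, the statement is false if negated atoms and universal quantifiers are admitted together. The next example shows that larger arities have some power even without either of them.

\begin{example}
Replace $T_pxyz\land X_py\land X_pz$ by $E_pxy\land X_py$. The new formula says that some path reaches $G$ or satisfies the parity condition. As a formula of the $\mu$-calculus it involves genuine alternation. But a finite graph has an infinite path satisfying the parity condition exactly if it has a reachable cycle whose least priority is even. A Datalog program finds such a cycle by remembering one vertex and waiting for its return. Theorem~\ref{thm:hierarchy} implies that no method of this kind, with any number of remembered elements, saves even one priority once Falsifier has binary choices.
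\end{example}

\section{Semirings With and Without Alternation}\label{sec:semirings}

\begin{definition}
A fully continuous semiring is \emph{saturating} if $a\cdot\top=\top$ for all $a\neq0$.
\end{definition}

The semirings $\B$ and $\N^\infty$ are saturating. In an absorptive semiring the condition says that $1$ is the only non-zero element, so $\B$ is the only absorptive example. Neither $\N^\infty\llbracket X\rrbracket$ nor $\mathbb W[X]$ is saturating, since $x\cdot\top$ has no constant term.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $K$ be a fully continuous semiring.
\begin{enumerate}
\item[(1)] If $K$ is saturating, then every $\LFP$-formula is $K$-equivalent to a formula whose only greatest fixed points are copies of the constant $\top$. Such formulae belong to $\Sigma_2\cap\Pi_2$.
\item[(2)] If $K$ is not saturating, then for all opposite indices $D$ and $D'$, the formula $\win_D$ is not $K$-equivalent to any $\LFP$-formula of index $D'$.
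\end{enumerate}
\end{theorem}

Both parts need a way to read Boolean information off a semiring value. The following lemma is a variant of the fundamental property of \cite{DGNT}.

\begin{lemma}\label{lem:highlow}
Let $K$ be fully continuous and let $b\cdot\top=b\neq\top$. Call $c\in K$ \emph{high} if $c\cdot\top=\top$, and \emph{low} if $c\le b$. No element is both. If all values of $\pi$ are high or low, then so is $\pi\ext{\varphi(\tup a)}$. This value is high exactly if $\varphi(\tup a)$ is true in the Boolean evaluation whose true literals are those with high values.
\end{lemma}

\begin{proof}
A low $c$ satisfies $c\cdot\top\le b$ and is therefore not high. The element $0$ is low, while $1$ and $\top$ are high. High elements are closed upwards and under products. Low elements are closed downwards and under multiplication by arbitrary elements. They are also closed under sums, because $b+b=b(\top+\top)=b$. So $+$ and $\cdot$ act on the two classes like $\lor$ and $\land$.

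Let $C$ be a non-empty chain of high or low elements. Its supremum is high if some member is high, and low otherwise. Its infimum is low if some member is low. Otherwise the infimum is high, since $(\inf C)\cdot\top=\inf(C\cdot\top)=\top$.

The lemma now follows by induction on $\varphi$, allowing free fixed-point variables with high or low values. For a fixed-point formula, a transfinite induction shows that each stage of the iteration in $K$ has only high and low values, and is high precisely on the corresponding Boolean stage.
\end{proof}

\head{Strictness.}
An element $a\neq0$ with $a\cdot\top\neq\top$ allows us to declare a fact true while giving it a low value. Neither that fact nor its negation is then high.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\,(2)]
Choose such an $a$ and put $b=a\cdot\top$. Then Lemma~\ref{lem:highlow} applies, and $a$ is low. Suppose that $\psi$ has index $D'$ and is $K$-equivalent to $\win_D$. Let $\psi^-$ result from $\psi$ by replacing every negated relational atom by a false formula $x\neq x$.

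Given a finite structure $\fA$, define $\pi(R\tup c)=1$ if $\fA\models R\tup c$, and $\pi(R\tup c)=a$ otherwise. Put $\pi(\neg R\tup c)=0$ throughout. This interpretation is model-defining. By Lemma~\ref{lem:highlow}, for every element $c$,
\[
\fA\models\psi^-(c)\iff\pi\ext{\psi(c)}\text{ is high}\iff\pi\ext{\win_D(c)}\text{ is high}\iff\fA\models\win_D(c).
\]
Since $\psi^-$ is negation-free and has index $D'$, this contradicts Theorem~\ref{thm:hierarchy}.
\end{proof}

\begin{example}
In the tropical semiring, let every fact cost either zero or one. The only high value is cost zero. The proof shows that no formula of index $D'$ agrees with $\win_D$ even on whether the total cost is zero. In particular, no such formula approximates the cost within a finite factor.
\end{example}

If equivalence is required on all interpretations, and not only on model-defining ones, the same proof works with $a=0$. The hierarchy is then strict for every fully continuous semiring.

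\head{Collapse.}
In a saturating semiring, a greatest fixed point that really depends on itself has the value $\top$. Where this happens is a Boolean question about $\fA_\pi$, and Immerman's theorem applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\,(1)]
Let $\varphi$ be given. Working from the outside in, we turn parameters into additional arguments of the fixed-point variables. This changes no values, so we may assume that there are no parameters. Fix a model-defining $\pi$. With $b=0$, Lemma~\ref{lem:highlow} says that a formula has a non-zero value exactly if it is true in $\fA_\pi$.

Define the \emph{final value} $R^*$ of each fixed-point variable from the outside in: $R^*$ is the fixed point specified by the formula that binds $R$, when the outer variables have their final values. For a position $v$ of the model-checking game, let $\val(v)$ be its value under the final values.

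We use the following operator $F$ on maps $y$ from positions to $K$. At a literal, $F(y)(v)=\pi(v)$. At $\lor$ and $\exists$ it is the sum, and at $\land$ and $\forall$ the product, of the $y$-values of the successors, counted with multiplicity. At fixed-point formulae and their atoms it is the $y$-value of the unique successor. Then $F(\val)=\val$.

Let $W=\{v:\val(v)\neq0\}$. For a subformula $\theta$, a \emph{$\theta$-path} is a path within $W$ that starts at an instance of a subformula of $\theta$ and regenerates no variable that is free in $\theta$. A \emph{$\gfp$-cycle} is a non-empty closed $\theta$-path through an atom of $R$, where $\theta$ binds $R$ by $\gfp$. Let $J$ be the set of positions from which a path within $W$ leads to a $\gfp$-cycle. Let $z$ be the least fixed point of
\[
F_J(y)(v):=\begin{cases}F(y)(v)+\top&\text{if }v\in J,\\ F(y)(v)&\text{otherwise.}\end{cases}
\]
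Note that $F(z)\le z$ and that $z=\top$ on $J$.

\medskip\noindent\textbf{Claim (1).} \emph{$\val=\top$ on $J$. Hence $\val$ is a fixed point of $F_J$, and $z\le\val$.}

\smallskip
Suppose that $y\ge\val$ satisfies $y(v)=F(y)(v)$ at some $v\in W$, and that a successor of $v$ has $y$-value $\top$. Then $y(v)=\top$. This is clear for sums. For products, all factors are non-zero because $\val(v)\ne0$, and $K$ is saturating. So $\top$ propagates backwards along paths in $W$, and it suffices to treat the atoms of $R$ on a $\gfp$-cycle $C$ for $R$.

Let $\eta$ be the body of $R$. Obtain $g$ from $R^*$ by raising to $\top$ the values of all tuples that occur as arguments of $R$ on $C$. Evaluate the subformulae of $\eta$ with $g$ for $R$, with the final values for the outer variables, and with the resulting fixed points for the inner variables. This gives values $y\ge\val$ that satisfy the equations of $F$, except at atoms of variables free in $\eta$.

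If $\tup b$ was raised, the part of $C$ from $\eta(\tup b)$ to the next atom of $R$ ends in the value $\top$. Hence $y(\eta(\tup b))=\top$. For the other tuples, $y(\eta(\tup b))\ge R^*(\tup b)=g(\tup b)$. Thus $g$ lies below its image under the update operator of $R$. It follows that $g\le R^*$, which proves the claim.

\medskip\noindent\textbf{Claim (2).} \emph{Let $v$ be an instance of $\theta$, and let $e$ interpret the free fixed-point variables of $\theta$, with $e(R)\le R^*$. Suppose that $e(R)(\tup b)\le z(w)$ for every atom $w=R\tup b$ of a free variable of $\theta$ that is reachable from $v$ by a $\theta$-path. Then the value of $v$ under $e$ is at most $z(v)$.}

\smallskip
We use induction on $\theta$. If $v\notin W$, the value is at most $\val(v)=0$. For $v\in W$, literals and atoms are immediate. For connectives and quantifiers, apply the induction hypothesis to the successors and use $F(z)\le z$.

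Now let $\theta$ bind $R$, with body $\eta$, and let $\eta(\tup a)$ be the successor of $v$. Let $S$ consist of the tuples $\tup b$ such that a $\theta$-path leads from $v$ to $\eta(\tup b)$. Then $\tup a\in S$. For $\tup b\in S$, write $\tup b\to\tup c$ if an $\eta$-path leads from $\eta(\tup b)$ to an atom $w=R\tup c$. In this case $\tup c\in S$ and $z(\eta(\tup c))\le z(w)$. The induction hypothesis for $\eta$ therefore yields:
\begin{itemize}
\item[$(*)$] if $g\le R^*$, $\tup b\in S$, and $g(\tup c)\le z(\eta(\tup c))$ whenever $\tup b\to\tup c$, then the value of $\eta(\tup b)$ under $e[R\mapsto g]$ is at most $z(\eta(\tup b))$.
\end{itemize}
Let $g_e$ be the fixed point for $R$ under $e$. By monotonicity, $g_e\le R^*$.

If $R$ is bound by $\lfp$, apply $(*)$ to the stages of the iteration. By transfinite induction, $g_e(\tup b)\le z(\eta(\tup b))$ for all $\tup b\in S$. If $R$ is bound by $\gfp$, we may assume $v\notin J$, as otherwise $z(v)=\top$. Then $\to$ has no cycle on the finite set $S$. Induction along $\to$, using $(*)$ with $g=g_e$, gives the same bound. In both cases $g_e(\tup a)\le z(\eta(\tup a))\le z(v)$, as claimed.

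\medskip
The two claims give $\pi\ext{\varphi(\tup a)}=z(\varphi(\tup a))$. It remains to define $z$ by a formula. For each $\theta$, the set $\{\tup a:\theta(\tup a)\in W\}$ is defined in $\fA_\pi$ by $\theta$ itself, once its free fixed-point variables are replaced by their definitions. The set $J$ is obtained from $W$ by reachability conditions, so $\{\tup a:\theta(\tup a)\in J\}$ is also $\LFP$-definable, by a formula independent of $\pi$. By Immerman's theorem it is defined by some $\chi_\theta\in\posLFP$.

The formula $\top\land\chi_\theta$ has the value $\top$ on this set and the value $0$ elsewhere. Hence $z$ is the simultaneous least fixed point of a system with one relation variable for each $\theta$, whose defining formula is the disjunction of $\top\land\chi_\theta$ with the equation of $F$ for $\theta$. Beki\'c's principle turns this system into a formula with nested least fixed points.
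\end{proof}

\section{Ordered Interpretations}\label{sec:order}

An interpretation is \emph{ordered} if the literals of a binary symbol $<$ have the values $0$ and $1$ given by a linear order on the universe. Such an order can be used to count the steps of an iteration without affecting any value. In an absorptive semiring, the formula $L^\infty:=[\gfp\,Z.\,L\land Z]$ computes the infinitary power of the value of a literal $L$.

\begin{theorem}\label{thm:order}
For every $\LFP$-formula $\varphi$ there is a formula $\psi$, whose only greatest fixed points have the form $L^\infty$, that has the same values as $\varphi$ on all ordered interpretations in all absorptive, fully continuous semirings.
\end{theorem}

\begin{proof}
We use circuits with the constants $0,1$ and gates for $+$, $\cdot$ and the infinitary power. The infinitary power is an idempotent homomorphism. By keeping a second copy of each gate for its infinitary power, we can therefore arrange that this operation is applied only to inputs.

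By induction on $\varphi$, we construct circuits for all instances of $\varphi$ on the universe $\{0,\dots,n-1\}$, in time polynomial in $n$. Their inputs are the literals and the atoms of free fixed-point variables. Only fixed points need an argument. Let $F\colon K^m\to K^m$ be the update operator, where $m$ is polynomial in $n$. By the induction hypothesis, $F(y)=P(y,y^\infty)$ for a tuple $P$ of polynomials over $K$ that is computed by a circuit of polynomial size.

\emph{Least fixed points.} We show that $\lfp(F)=F^m(0)$. The $i$-th component of $F^j(0)$ is the sum of the values of all derivation trees with root label $i$ and at most $j$ nodes on each branch. Here a node labelled $i$ selects a monomial of $P_i$. It has one child labelled $h$ for each factor $y_h$ or $y_h^\infty$ of that monomial, and its value is the monomial evaluated at the values of these children. The value of a tree is at most that of any subtree, because multiplication is decreasing. If a label repeats on a branch, we can thus replace the upper subtree by the lower one without decreasing the value of the tree. So trees with at most $m$ nodes on each branch absorb all others, and $F^{m+1}(0)=F^m(0)$.

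\emph{Greatest fixed points.} For fixed $y$, the greatest solution of $u=y\cdot u$ is $y^\infty$. By Beki\'c's principle, $\gfp(F)$ is the first half of the greatest fixed point of $H(y,u)=(P(y,u),\,y\cdot u)$, with a componentwise product. Naaf \cite[Theorem~1]{Naa21} proved that the greatest solution of a polynomial system $H$ in $\ell$ indeterminates over an absorptive, fully continuous semiring is $H^\ell(H^\ell(1)^\infty)$. With $\ell=2m$ this completes the construction of the circuits.

For $n\ge2$, encode gates by tuples of a fixed length. By the Immerman--Vardi theorem \cite{Imm86,Var82}, $\posLFP$-formulae over $<$ define the type of each gate, its predecessors, the literal at each input gate, and the output gate for each tuple $\tup a$. These formulae take only the values $0$ and $1$. The gate values are the unique solution of an acyclic system that is expressible with these formulae, $\exists$, $\lor$, $\land$, and the formulae $L$ and $L^\infty$. One least fixed point therefore defines them. The single circuit for $n=1$ is written out as a formula and guarded by $\forall x\forall y\,(x=y)$.
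\end{proof}

\section{Game-theoretic analysis}\label{sec:games}

We now prove Theorem~\ref{thm:hierarchy}. The argument uses only one feature of a formula: its model-checking game is run by a finite control that holds boundedly many elements at a time.

\subsection{Register Programs}

\begin{definition}
A \emph{program} with registers $x_1,\dots,x_k$ and index $D'$ has a finite set of states, an initial state, and for each state $q$ a priority $\Omega(q)\in D'$ and one of the following instructions.
\begin{itemize}
\item \emph{Choice:} a specified player picks the next state from a specified non-empty set.
\item \emph{Quantifier:} a specified player picks an element and writes it into a specified register.
\item \emph{Assignment:} $(x_1,\dots,x_k)$ is replaced by $(x_{f(1)},\dots,x_{f(k)})$, for a specified map $f$.
\item \emph{Test:} the play ends, and Verifier wins if a specified literal holds for the registers.
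\end{itemize}
Quantifiers and assignments also specify the next state. Infinite plays are decided by the parity condition. The program \emph{accepts} $(\fA,a)$ if Verifier wins from the initial state when all registers contain $a$. It is \emph{negation-free} if it has no test $\neg R\tup x$, and \emph{existential} if all quantifiers belong to Verifier.
\end{definition}

A formula $\psi(x)$ of index $D'$ yields an equivalent program of index $D'$. Rename the first-order variables so that each is bound at most once and $x$ is not bound, and use them as registers. The states are the occurrences of subformulae. At $[\fp\,R\tup x.\,\eta](\tup y)$ and at $R\tup y$, the program assigns $\tup y$ to $\tup x$ and goes to $\eta$. Parameters are not overwritten while the play stays inside $\eta$, so this is the model-checking game of $\psi$. The program is negation-free or existential if $\psi$ is. Hence Theorem~\ref{thm:hierarchy} follows from the next statement.

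\begin{theorem}\label{thm:programs}
Let $D$ and $D'$ be opposite indices. No negation-free program of index $D'$, and no existential program of index $D'$, accepts precisely those finite $(\fA,a)$ with $\fA\models\win_D(a)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:programs}}

Fix $D$, $D'$ and a number $k\ge1$ of registers. To keep the two indices apart, we call the members of $D$ \emph{colours} and those of $D'$ \emph{priorities}. Let $q\mapsto q^\circ$ be the order-preserving bijection from $D'$ to $D$. It adds or subtracts $1$, so \emph{$q$ and $q^\circ$ favour different players}.

We first treat a game in which Falsifier has more choices than the program has registers. Binary choices are recovered afterwards.

\subsubsection*{Wide Games}

Let $I=\{1,\dots,2k+1\}$ be a set of \emph{lanes}, and let $\Delta=D\times I$ be the set of \emph{directions}. A \emph{wide structure} has a unary relation $G$ and a binary relation $E_\delta$ for each $\delta\in\Delta$. In the \emph{wide game}, Verifier wins at an element $x$ if $Gx$ holds. Otherwise Falsifier picks a direction $\delta=(p,i)$, and the colour $p$ is emitted. Verifier must then move to some $y$ with $E_\delta xy$, and loses if she cannot. Infinite plays are decided by the parity condition on the colours.

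\begin{proposition}\label{prop:wide}
No negation-free program with $k$ registers and index $D'$ accepts precisely those finite $(\fA,a)$ for which Verifier wins the wide game from $a$.
\end{proposition}

The number of states of the program is unrestricted here, and $\Delta$ does not depend on it. This will be important later.

For the proof we need a finite-state approximation of the parity condition, familiar from \cite{BJW02}. A word over $D$ is \emph{$N$-safe} for a player if it has no factor whose least colour favours the opponent and occurs more than $N$ times in that factor. If all prefixes of an infinite word are $N$-safe for a player, then the word is winning for that player. The $N$-safe words are closed under prefixes and are recognised by a finite deterministic automaton. For each colour $p$ that favours the opponent, it counts the occurrences of $p$ since the last smaller colour. It enters a rejecting sink state $\ast$ when a counter exceeds $N$, and all other states are accepting. We write $s\cdot w$ for the state reached from $s$ on the word $w$.

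\subsubsection*{The Diagonal Game}

Let $\PP$ be a negation-free program with $k$ registers and index $D'$ over the wide vocabulary. We define a finite parity game $\Gamma$ in which $\PP$ runs on abstract \emph{objects} in place of elements.

Objects are of three kinds. A \emph{good} object stands for an element from which Verifier has already won, and a \emph{bad} object for one that is of no use to her. A \emph{live} object stands for an element from which exactly one direction matters.

\begin{definition}
A \emph{configuration} consists of a set of objects and a surjection from the registers onto this set. Each object is good, bad or live. A live object $u$ has a direction $\dir(u)\in\Delta$, a \emph{record} $\rec(u)\in D'$, and a set of live objects called its \emph{children}. The two components of $\dir(u)$ are the colour and the lane of $u$.
\end{definition}

The positions of $\Gamma$ are the pairs of a state $q$ of $\PP$ and a configuration, up to renaming of objects. Such a position has priority $\Omega(q)$. There are finitely many positions, and we write $|\Gamma|$ for their number.

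The play begins in the initial state $q_0$, with one live object $u_0$ in all registers. It has no children, the direction $(\max D,1)$, and the record $\Omega(q_0)$. Choices and assignments are executed as in $\PP$. The other instructions work as follows.
\begin{itemize}
\item At a quantifier of Falsifier, he writes either an existing object or a new bad object into the register.
\item At a quantifier of Verifier, she writes an existing object, a new good object, or a new child of an existing live object $u$. In the last case she also picks a lane $i$. The new object is live, has no children, and has the direction
\[
\big(\rec(u)^\circ,\ i\big).
\]
\item At a test, equalities and inequalities refer to the identity of objects. The atom $Gu$ holds if $u$ is good. The atom $E_\delta uv$ holds if $u$ is good, or if $u$ is live and either $\delta\neq\dir(u)$ or $v$ is a child of $u$. In all other cases these atoms fail.
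\end{itemize}
After each move, the objects that are in no register are deleted. If the move leads to the state $q'$, a newly created live object gets the record $\Omega(q')$, and the record of every other live object $u$ becomes $\min(\rec(u),\Omega(q'))$. Thus $\rec(u)$ is always the least priority seen since $u$ appeared.

\subsubsection*{The Reversal Lemma}

In a play of $\Gamma$, every live object $u$ has a line of ancestors $u_0,u_1,\dots,u_j=u$, each created as a child of the previous one. Some of them may have been deleted. Let $w(u)$ be the sequence of their colours, and let $w^-(u)$ be $w(u)$ without its last letter. If $v$ is a child of $u$, then $w^-(v)=w(u)$. Put $N=|\Gamma|+1$.

\begin{lemma}[Reversal Lemma]\label{lem:reversal}
In a play that follows a positional winning strategy of one player in $\Gamma$, the word $w(u)$ of every live object is $N$-safe for the \emph{other} player.
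\end{lemma}

\begin{proof}
Let $0=t_0<t_1<\dots<t_j$ be the times at which $u_0,\dots,u_j$ appear. For $h\ge1$, the colour of $u_h$ is $q_h^\circ$, where $q_h$ is the least priority at the times $t_{h-1},\dots,t_h-1$. These time intervals are consecutive and disjoint.

Suppose that a factor of $w(u)$ has a least colour $q^\circ$ that favours the winner of $\Gamma$ and occurs more than $N$ times. If we disregard the colour of $u_0$, more than $|\Gamma|$ occurrences remain. The corresponding intervals form a segment of the play whose least priority is $q$, and in which $q$ occurs more than $|\Gamma|$ times. So a position of priority $q$ repeats in this segment. The resulting cycle is consistent with the positional strategy, and its least priority $q$ favours the loser of $\Gamma$. The loser could repeat it forever and win, a contradiction.
\end{proof}

\subsubsection*{The Main Proof}

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
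One of the players has a positional winning strategy in $\Gamma$. We construct a finite structure on which that player wins the game of $\PP$ but loses the wide game.

In both cases the player accompanies the real play by a play of $\Gamma$ that follows the positional strategy and runs through the same states. An injective map $\alpha$ sends each current object to the element held by the same registers. Choices and assignments are copied between the two plays, so only quantifiers and tests need attention. Infinite plays have the same priorities in both games, and equality tests have the same outcome because $\alpha$ is injective.

\medskip\noindent\textbf{Case 1: Verifier wins $\Gamma$.}
Take the automaton for the words that are $N$-safe for Falsifier. Let $S$ be its set of states other than $\ast$, and $s_0$ the initial state. The universe of $\fB$ consists of $k+1$ \emph{top elements} and of all triples $(s,\delta,c)\in S\times\Delta\times\{0,\dots,k\}$.
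\begin{itemize}
\item $G$ is the set of top elements. They have $E_\delta$-edges to all elements, for all $\delta$.
\item A triple $(s,\delta,c)$ with $\delta=(p,i)$ has $E_{\delta'}$-edges to all elements for every $\delta'\neq\delta$. Its $E_\delta$-edges lead to all triples with first component $s\cdot p$. There are none if $s\cdot p=\ast$.
\end{itemize}
Let $b=(s_0,(\max D,1),0)$. Falsifier wins the wide game from $b$ by picking $\delta$ at $(s,\delta,c)$. The play never reaches $G$. Either Verifier gets stuck, or all prefixes of the emitted word are $N$-safe for Falsifier.

To show that $\PP$ accepts $(\fB,b)$, Verifier maintains the following invariant: good objects are mapped to top elements, and every live object $u$ is mapped to a triple $(s_0\cdot w^-(u),\dir(u),c)$. This holds initially.

If Falsifier picks an element $\alpha(v)$, she records the choice of $v$ in $\Gamma$. If he picks any other element, she records a new bad object. At her own quantifiers she follows her strategy in $\Gamma$. An existing object $v$ is realised by $\alpha(v)$, and a new good object by an unused top element. A new child $v$ of $u$ is realised by an unused triple $(s_0\cdot w(u),\dir(v),c)$. Here $s_0\cdot w(u)\neq\ast$ by Lemma~\ref{lem:reversal}. Unused copies exist because at most $k$ elements are in use.

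By the invariant, every relational atom that holds in the configuration holds for the corresponding elements of $\fB$. So Verifier wins the real play.

\medskip\noindent\textbf{Case 2: Falsifier wins $\Gamma$.}
Take the automaton for the words that are $N$-safe for Verifier. Now let $S$ be its set of states including $\ast$, and $s_0$ the initial state. The universe of $\fA$ consists of $k+1$ \emph{isolated elements} and of all pairs $(s,j)\in S\times I$.
\begin{itemize}
\item $G$ consists of the pairs $(\ast,j)$.
\item A pair $(s,j)$ has exactly one $E_{(p,i)}$-edge for each direction $(p,i)$, and it leads to $(s\cdot p,i)$.
\end{itemize}
Let $a=(s_0,2)$. Verifier wins the wide game from $a$. She can always move, and either the play reaches $G$ or all prefixes of the emitted word are $N$-safe for her.

To show that $\PP$ does not accept $(\fA,a)$, we define the \emph{target} of a live object $u$ with lane $i$ to be $t(u)=(s_0\cdot w(u),i)$. Falsifier maintains the following invariant.
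\begin{enumerate}
\item[(a)] Bad objects are mapped to isolated elements.
\item[(b)] Every live object $u$ is mapped to a pair with first component $s_0\cdot w^-(u)$. Hence $t(u)$ is the only $E_{\dir(u)}$-successor of $\alpha(u)$.
\item[(c)] Different live objects have different lanes, and hence different targets.
\item[(d)] If $\alpha(v)=t(u)$, then $v$ is a child of $u$.
\end{enumerate}
This holds initially, since $t(u_0)$ has second component $1$ and $a$ has second component $2$. It is preserved when objects are deleted.

At his own quantifiers, Falsifier follows his strategy in $\Gamma$. He realises an existing object $v$ by $\alpha(v)$, and a new bad object by an unused isolated element, which is not a target. Now suppose that Verifier picks an element $e$ of $\fA$.
\begin{itemize}
\item If $e=\alpha(v)$ for an existing object $v$, he records the choice of $v$.
\item If $e$ is neither in the image of $\alpha$ nor the target of a live object, he records a new good object.
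\item Otherwise $e$ is not in the image of $\alpha$, and by (c) it is the target of a unique live object $u$. He records a new child $v$ of $u$, with $\alpha(v)=e$. For the lane of $v$ he takes a member of $I$ that is neither the lane of an existing live object nor the second component of an element held in a register. At most $2k$ values are excluded, so there is one. It also differs from the second component of $e$, which is the lane of $u$. Therefore $t(v)$ is not in the image of the extended map $\alpha$.
\end{itemize}
In each case he has recorded a legal move of Verifier in $\Gamma$, and (a)--(d) continue to hold.

Finally, every relational atom that holds in $\fA$ holds in the configuration. Suppose that $G\alpha(u)$ holds. Then $u$ is not bad by (a). It is not live either, by (b) and because $s_0\cdot w^-(u)\neq\ast$ by Lemma~\ref{lem:reversal}. So $u$ is good. Suppose that $E_\delta\alpha(u)\alpha(v)$ holds. Again $u$ is not bad. If $u$ is live and $\delta=\dir(u)$, then $\alpha(v)=t(u)$ by (b), so $v$ is a child of $u$ by (d). In the remaining cases $E_\delta uv$ holds by definition. Hence a test that fails in $\Gamma$ fails in $\fA$, and Falsifier wins the real play.
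\end{proof}

\subsubsection*{Binary Choices}

The wide vocabulary depends on $k$, whereas $\win_D$ is fixed. We bridge this gap by a construction that costs states but no registers.

A \emph{tagging} is given by a finite set $\Theta$ of tags and maps each structure $\fA$ to a structure $\fA^\#$, possibly over another vocabulary, with universe $A\times\Theta$. For each relation $R$ of $\fA^\#$ and all tags $h_1,\dots,h_r$, the condition $R(a_1,h_1)\cdots(a_r,h_r)$ must be either always false or equivalent to a fixed conjunction of atoms and equalities about $a_1,\dots,a_r$ in $\fA$.

\begin{lemma}\label{lem:tags}
For every tagging, every tag $h$ and every negation-free program $\PP$, there is a negation-free program with the same index and the same number of registers that accepts $(\fA,a)$ exactly if $\PP$ accepts $(\fA^\#,(a,h))$.
\end{lemma}

\begin{proof}
Store the tags of the registers in the state. At a quantifier, the same player first chooses a tag and then an element. A relational test becomes either a false test or a choice of Falsifier among the conjuncts. An equality or inequality test is decided at once if the two tags differ, and is unchanged otherwise. All auxiliary states get the priority $\max D'$.
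\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:programs} for negation-free programs]
Suppose that $\PP$ is negation-free, has index $D'$ and defines $\win_D$. Let $k$ be its number of registers. List the directions for this $k$ as $\delta_1,\dots,\delta_\beta$, let $p_h$ be the colour of $\delta_h$, and put $\kappa=\max D$. For a wide structure $\fA$, let $\fA^\#$ have the tags $1,\dots,\beta,1',\dots,\beta'$ and exactly the following facts:
\begin{align*}
&T_\kappa\,(x,h)\,(x,h')\,(x,h+1)&&\text{for all $x$ and all }h<\beta,\\
&T_\kappa\,(x,\beta)\,(x,\beta')\,(x,\beta')&&\text{for all }x,\\
&T_{p_h}(x,h')\,(y,1)\,(y,1)&&\text{if }\fA\models E_{\delta_h}xy,\\
&G\,(x,1)&&\text{if }\fA\models Gx.
\end{align*}
Consider the game for $\win_D$ from $(x,1)$. Unless $Gx$ holds, Falsifier selects some $h'$ by at most $\beta$ binary choices. Then Verifier selects an $E_{\delta_h}$-successor $y$ of $x$, the colour $p_h$ is emitted, and the play continues at $(y,1)$. The additional occurrences of $\kappa$ do not change the least colour seen infinitely often. So $\fA^\#\models\win_D((x,1))$ exactly if Verifier wins the wide game from $x$. Lemma~\ref{lem:tags} now yields a program that contradicts Proposition~\ref{prop:wide}.
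\end{proof}

\subsubsection*{Generalization}

It remains to treat existential programs with negated tests. We remove the negations, following the idea of Feder and Vardi \cite{FV03} that they do not help Datalog to define homomorphism-closed queries.

\begin{proof}[Proof of Theorem~\ref{thm:programs} for existential programs]
Suppose that $\PP$ is existential, has index $D'$ and $k$ registers, and defines $\win_D$. A \emph{type} is a maximal consistent set of literals in $x_1,\dots,x_k$, including equalities and inequalities.

We define a negation-free program $\PP^+$ of index $D'$ that simulates $\PP$ and stores a type in its state. At the start, Verifier announces a type in which all registers are equal. After writing into a register $x_i$, she announces a new type, which must agree with the old one on the literals without $x_i$. After each announcement, Falsifier may either continue or end the play by testing a relational atom or an equality of the announced type. Assignments update the type in the obvious way, and the tests of $\PP$ are decided by the stored type. Auxiliary states get the priority $\max D'$.

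If $\PP$ accepts $(\fA,a)$, then so does $\PP^+$, since Verifier can announce the true types.

Conversely, suppose that $\PP^+$ accepts $(\fA,a)$. Take a finite structure $\fR$ in which, over every tuple of fewer than $k$ elements, every consistent extension of its atomic type by one variable is realised. Almost all large structures have this property \cite{Fag76}. We show that $\PP$ accepts the direct product $\fA\times\fR$ at $(a,r)$, where $r$ realises the type first announced by Verifier.

In the first components, Verifier follows her winning strategy for $\PP^+$, against a Falsifier who always continues. In the second components, she realises the announced types in $\fR$. This is possible because all quantifiers belong to her. Every atom and equality of an announced type is true of the first components, since otherwise Falsifier could have won by testing it. Hence the announced type is exactly the type of the registers in $\fA\times\fR$, and Verifier wins.

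It follows that $\fA\times\fR\models\win_D((a,r))$. The projection onto $\fA$ is a homomorphism, so $\fA\models\win_D(a)$. Thus $\PP^+$ defines $\win_D$, which we have shown to be impossible.
\end{proof}

This completes the proofs of Theorems~\ref{thm:programs} and~\ref{thm:hierarchy}, and thereby of Theorem~\ref{thm:dichotomy}.

\begin{remark}
The separations also hold for sentences, and over one fixed vocabulary.

For sentences, use $\exists y\,(Uy\land\win_D(y))$ with a new unary relation $U$. Substituting $y=x$ for $Uy$ in an equivalent sentence gives a formula for $\win_D(x)$ of the same index.

For a fixed vocabulary, replace $T_pxyz$ by $\exists w\,(Txyzw\land N_pw)$, where $N_0w:=Zw$ and $N_{p+1}w:=\exists w'(Sww'\land N_pw')$. Use the tags $\bullet,0,\dots,\max D$. Let $Z$ hold at all $(x,0)$, let $S$ lead from $(x,p+1)$ to $(x,p)$, let $G(x,\bullet)$ mean $Gx$, and let $T(x,\bullet)(y,\bullet)(z,\bullet)(x,p)$ mean $T_pxyz$. Then Lemma~\ref{lem:tags} transfers the lower bound for negation-free programs. The arguments for existential programs and for semirings apply unchanged.
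\end{remark}

\section{Related Work}

The semantics studied here is due to Dannert, Gr\"adel, Naaf and Tannen \cite{DGNT}. Subsequent work has addressed the computation of least and greatest solutions \cite{Naa21}, the analysis of strategies in B\"uchi games \cite{GLN21}, and, continuing \cite{DMRT14}, the depth of provenance circuits for Datalog \cite{FKR25}. We are not aware of an earlier result that separates all alternation levels of $\LFP$ in a semiring semantics. The circuit construction for Theorem~\ref{thm:order} combines Naaf's closed form with the pruning of derivation trees used in \cite{DMRT14}. For negation-free fixed-point logic on ordered structures in the Boolean setting, see Lautemann, Schwentick and Stewart \cite{LSS98}.

Alternation hierarchies were established by Niwi\'nski \cite{Niw86} for nondeterministic tree automata, and by Bradfield \cite{Bra98}, Lenzi \cite{Len96} and Arnold \cite{Arn99} for the $\mu$-calculus. The idea of feeding the evaluation game of a formula back into the formula, with the roles of the players exchanged, comes from Arnold's proof, where it produces an infinite tree. Lange \cite{Lan15} diagonalises in the polyadic $\mu$-calculus, with a bound on the arity of the competing formulae. In our setting the competitor has arbitrary arity and has to be correct only on finite structures. The diagonal game and the Reversal Lemma are designed for this situation. The use of lanes to evade the registers is related to the robber's strategies in the entanglement game of Berwanger and Gr\"adel \cite{BG04}.

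The closest work on finite structures is that of Dawar and Kreutzer \cite{DK08}. They separate homomorphism-closed $\LFP$ from Datalog in the finite by a pumping argument. They also obtain a whole hierarchy of homomorphism-closed queries, by a diagonalisation that needs infinite structures. Theorem~\ref{thm:hierarchy} provides such a hierarchy on finite structures. It cannot be derived from the existential pebble games of Kolaitis and Vardi \cite{KV95} alone, since on finite structures every $\win_D$ is definable in existential positive infinitary logic with three variables.

\section{Conclusion and Outlook}

On finite interpretations in a fully continuous semiring, alternation can be eliminated exactly if $a\cdot\top=\top$ for all $a\neq0$. In all other cases, including all non-Boolean absorptive semirings, each additional alternation yields provenance values that no formula of a lower level can express. In classical terms, Immerman's collapse turns into a strict hierarchy as soon as either negated atoms or universal quantifiers are withheld.

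Two questions remain. In absorptive semirings the hierarchy is strict without built-in relations and collapses with a linear order, and it would be interesting to know which built-in structures suffice for the collapse. Further, our method does not apply to Boolean $\LFP$ with both negation and universal quantifiers when the arity of the fixed-point variables is bounded. Immerman's translation increases the arity, and our results do not decide whether the hierarchy on finite structures is strict for each fixed arity.

\end{document}
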